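\documentclass[11pt,envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\cost}{\mathsf{cost}}
\newcommand{\capac}{\mathsf{cap}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Popular Perfect Matchings via Cutoffs and a Minimum Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Let $G$ be a bipartite graph whose vertices have capacities and strict preferences and whose edges have costs. Kavitha and Makino proved that if $G$ has a perfect matching, then a min-cost popular perfect matching can be found in polynomial time. Their proof passes through three auxiliary instances, the structure theory of one-to-one popular maximum matchings, and optimization over matroid kernels. We give a short direct proof that needs only shortest paths and minimum cuts. We show that every popular perfect matching is described by one integer {\em cutoff} per vertex, and that the relevant cutoff vectors are the finite cuts of a network of polynomial size.
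\end{abstract}

\section{Introduction}
\label{sec:intro}

A {\em many-to-many instance} is a bipartite graph $G=(A\cup B,E)$ in which each vertex $v$ has an integer capacity $\capac(v)\ge 1$ and a strict order $\succ_v$ on its neighbors, or equivalently, on its incident edges. We refer to the members of $A$ as {\em agents} and to those of $B$ as {\em jobs}. Put $V=A\cup B$, $n=|V|$, and $m=|E|$. For $F\subseteq E$, we write $F(v)$ for the set of edges of $F$ incident to $v$.

\begin{definition}
A set $M\subseteq E$ is a perfect matching if $|M(v)|=\capac(v)$ for all $v\in V$.
\end{definition}

Throughout the paper, $G$ is assumed to have a perfect matching. In particular, the capacities in $A$ and the capacities in $B$ have the same sum, and this sum is the size of every perfect matching.

\paragraph{\bf Popularity.}
Two perfect matchings $M$ and $N$ are compared by the voting rule of Brandl and Kavitha~\cite{BK19}. At each vertex $v$, the sets $M(v)\setminus N(v)$ and $N(v)\setminus M(v)$ are equally large. A {\em pairing} of $M$ and $N$ chooses a bijection between these two sets at every vertex $v$. A pair $(e,f)$ formed at $v$, with $e\in M$ and $f\in N$, is {\em won} by $M$ if $e\succ_v f$ and is {\em lost} otherwise. Each vertex uses the bijection least favorable to $M$. Thus the margin $\Delta(M,N)$ is the minimum, over all pairings, of the number of pairs won minus the number of pairs lost.

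\begin{definition}
A popular perfect matching is a perfect matching $M$ such that no perfect matching $N$ has $\Delta(M,N)<0$.
\end{definition}

Each edge of $M\oplus N$ belongs to exactly two pairs, one at each endpoint, so a pairing has $2|N\setminus M|$ pairs. Hence a perfect matching $M$ is a popular perfect matching if and only if
\begin{equation}
\label{eq:pop}
\text{$M$ wins at least $|N\setminus M|$ pairs, for every perfect matching $N$ and every pairing.}
\end{equation}

\paragraph{\bf The problem.}
Given edge costs, we want a popular perfect matching $M$ that minimizes $\cost(M)=\sum_{e\in M}\cost(e)$. The purpose of this paper is to give a simple proof of the following theorem.

\begin{theorem}[Kavitha and Makino~\cite{KM}]
\label{thm:main}
There is a polynomial-time algorithm that takes a many-to-many instance $G=(A\cup B,E)$ with strict, possibly incomplete, preference lists and at least one perfect matching, together with $\cost:E\to\mathbb{R}$, and returns a popular perfect matching of minimum cost.
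\end{theorem}

\paragraph{\bf The earlier proof.}
To our knowledge, the only previous proof is the one in~\cite{KM}. It clones the vertices to get a one-to-one instance that depends on the matching under study, and uncrosses alternating cycles that use two copies of an edge. It then applies three theorems of Kavitha~\cite{Kav24} to pass to stable matchings in a one-to-one multigraph with colored edges, and merges the clones again to get a colored many-to-many multigraph. Finally, it optimizes over the stable matchings of this multigraph by Fleiner's algorithm for min-cost matroid kernels~\cite{Fle03}.

\paragraph{\bf Our approach.}
We work with the edges of $G$ itself and assume no result on stable matchings, popular matchings, or matroids. Even the existence of a popular perfect matching is proved on the way. We use two textbook facts~\cite{Sch03}. First, in a digraph without negative cycles, shortest-path distances satisfy the triangle inequality along every arc. Second, a minimum source--sink cut in a digraph with nonnegative capacities can be found in strongly polynomial time.

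\subsection{Background and Related Results}
\label{sec:background}

Popularity goes back to G\"ardenfors~\cite{Gar75}. In the one-to-one setting, finding a min-cost matching that is popular among {\em all} matchings is NP-hard~\cite{FKPZ19}. Popularity among {\em maximum} matchings is better behaved. Kavitha showed that such a matching can be found by a Gale--Shapley algorithm with levels~\cite{Kav14}. She later solved the min-cost version, by recovering the levels of an arbitrary solution from an LP dual~\cite{Kav24}.

Kavitha and Makino treated min-cost popular perfect matchings with capacities on one side in~\cite{KM23}. The argument given there for capacities on both sides had a gap, which they repaired in~\cite{KM}. Without costs, algorithms are known for more general models, with lower quotas~\cite{NNRS22} or matroid constraints~\cite{CKTY24}.

Irving, Leather, and Gusfield~\cite{ILG87} optimized over stable marriages by a minimum cut, using rotations and the closure problem of Picard~\cite{Pic76}. Fleiner, Frank, and Kir\'aly~\cite{FFK24} gave a cut model for one-to-one stable matchings that avoids rotations.

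\subsection{Techniques}
\label{sec:techniques}

Section~\ref{sec:cutoffs} associates an edge set $M_t$ with every vector $t\in\Z^V$ of cutoffs. It shows that the popular perfect matchings are exactly those sets $M_t$ that are perfect matchings. The cutoffs are read off from distances in an exchange digraph on $E$, of the kind used in weighted matroid intersection. A cycle of this digraph cannot repeat an edge of $G$, so there is nothing to uncross. The distances play the part of the levels of~\cite{Kav14,Kav24} and the colors of~\cite{KM}. Describing a matching by market-clearing cutoffs is an idea from stable matching theory; see Azevedo and Leshno~\cite{AL16}.

Section~\ref{sec:cut} optimizes over the cutoffs. A one-line procedure finds the least suitable cutoff vector above any given vector. It is a form of deferred acceptance~\cite{GS62}, phrased as in Garg's framework of lattice-linear predicates~\cite{Garg18}. Its outputs define a network, modeled on that of~\cite{FFK24}, with cutoff values in the place of stable edges. What we add to these ideas is the description of popular perfect matchings by cutoffs, which allows them to be applied to $G$ directly.

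\section{A cutoff characterization of popular perfect matchings}
\label{sec:cutoffs}

Let $d$ be the maximum degree of $G$, and let $L=(m+1)d$. For an edge $e$ incident to $v$, let $r_v(e)\in\{0,\ldots,d-1\}$ be the number of edges that $v$ prefers to $e$. For $t\in\Z^V$ and $e=(a,b)\in E$ with $a\in A$ and $b\in B$, consider the (possibly empty) interval
\[
I_t(e)=\{x\in\Z:\ t_b+r_b(e)\le x\le t_a-r_a(e)\}.
\]

\begin{definition}
Let $M_t=\{e\in E: I_t(e)\text{ contains a multiple of }d\}$. The vector $t$ is called clearing if $M_t$ is a perfect matching.
\end{definition}

One may think of an edge as being offered at a price that must be a multiple of $d$. The agent wants a low price and the job wants a high one. Each has a cutoff, which it applies more strictly to edges that it ranks lower. The set $M_t$ consists of the edges for which some price suits both endpoints.

\begin{theorem}
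\label{thm:char}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $t\in\Z^V$ is clearing, then $M_t$ is a popular perfect matching.
\item Every popular perfect matching equals $M_t$ for some $t\in\{0,\ldots,L\}^V$.
\end{enumerate}
\end{theorem}

\begin{proof}
We write $\ind[e\succ_v f]$ for the number that is $1$ if $e\succ_v f$ and $0$ otherwise.

\smallskip
(i) Let $M=M_t$. For $e=(a,b)$, put
\[
p_a(e)=\left\lfloor\frac{t_a-r_a(e)}{d}\right\rfloor,\qquad
p_b(e)=\left\lfloor\frac{-t_b-r_b(e)}{d}\right\rfloor,\qquad
p(e)=p_a(e)+p_b(e).
\]
An integer $k$ has $kd\in I_t(e)$ exactly when $-p_b(e)\le k\le p_a(e)$. So $p(e)\ge0$ for $e\in M$, and $p(e)\le-1$ for $e\notin M$. Since the ranks at a vertex $v$ differ by less than $d$, any two edges $e,f$ at $v$ satisfy
\[
\ind[e\succ_v f]\ \ge\ p_v(e)-p_v(f).
\]
Take a perfect matching $N$ and a pairing of $M$ and $N$, and add this inequality over all pairs. The number of pairs won by $M$ is then at least
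\[
\sum_{e\in M\setminus N}p(e)-\sum_{f\in N\setminus M}p(f)\ \ge\ |N\setminus M|,
\]
as \eqref{eq:pop} requires.

\smallskip
(ii) Let $M$ be a popular perfect matching. Form a digraph with node set $E$ as follows. For all $e\in M$ and $f\in E\setminus M$:
\begin{itemize}
\item if $e$ and $f$ share an agent $a$, there is an arc $f\to e$ of length $\ind[e\succ_a f]$;
\item if $e$ and $f$ share a job $b$, there is an arc $e\to f$ of length $\ind[e\succ_b f]-1$.
\end{itemize}
Let $C\subseteq E$ be the node set of a simple directed cycle. Arcs of the two kinds alternate along the cycle, so each edge in $C$ is joined by the cycle to exactly one other edge at its agent and to exactly one at its job. At each vertex $v$, the arcs of the cycle therefore give a bijection between $C(v)\cap M$ and $C(v)\setminus M$. Hence $N=M\oplus C$ is a perfect matching, and the arcs form a pairing of $M$ and $N$. The length of the cycle is the number of pairs won by $M$ minus $|N\setminus M|$. By \eqref{eq:pop}, there is no negative cycle.

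For $e\in E$, let $k(e)$ be $m$ plus the least length of a directed path that ends at $e$; the path may start anywhere and may have no arcs. Then $1\le k(e)\le m$, and $k$ increases along each arc by at most the length of that arc. For $a\in A$ and $b\in B$, set
\[
t_a=\max_{e\in M(a)}\bigl(k(e)d+r_a(e)\bigr),\qquad
t_b=\min_{e\in M(b)}\bigl(k(e)d-r_b(e)\bigr).
\]
Then $t\in\{0,\ldots,L\}^V$, and $k(e)d\in I_t(e)$ for every $e\in M$. Thus $M\subseteq M_t$.

Now let $f=(a,b)\notin M$, and let $e\in M(a)$ and $e'\in M(b)$ attain $t_a$ and $t_b$. The arcs $f\to e$ and $e'\to f$ give $k(e)\le k(f)+\ind[e\succ_a f]$ and $k(e')\ge k(f)+1-\ind[e'\succ_b f]$. Therefore
\begin{align*}
t_a-r_a(f)\ &\le\ k(f)d+\bigl(d\cdot\ind[e\succ_a f]+r_a(e)-r_a(f)\bigr),\\
t_b+r_b(f)\ &\ge\ k(f)d+d-\bigl(d\cdot\ind[e'\succ_b f]+r_b(e')-r_b(f)\bigr).
\end{align*}
Both expressions in large parentheses are less than $d$: the difference of ranks is always less than $d$, and it is negative when the indicator is $1$. So $I_t(f)$ lies strictly between $k(f)d$ and $(k(f)+1)d$, and $f\notin M_t$. Hence $M=M_t$. \qed
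\end{proof}

\section{A minimum cut problem}
\label{sec:cut}

By Theorem~\ref{thm:char}, it remains to minimize $\cost(M_t)$ over the clearing vectors in $\{0,\ldots,L\}^V$, and to show that there is at least one. Vectors are compared coordinatewise.

\subsection{Least clearing vectors}

Define the {\em imbalance} of an agent $a$ and of a job $b$ by
\[
\phi_a(t)=\capac(a)-|M_t(a)|,\qquad \phi_b(t)=|M_t(b)|-\capac(b).
\]
Thus $t$ is clearing exactly when all imbalances vanish. We need three properties.

\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item {\em $\sum_{v\in V}\phi_v(t)=0$.} Indeed, $A$ and $B$ have the same total capacity, and each edge of $M_t$ has one endpoint on each side.
\item {\em If $s\le t$ and $s_v=t_v$, then $\phi_v(s)\le\phi_v(t)$, with equality only if $M_s(v)=M_t(v)$.} Indeed, in passing from $s$ to $t$, the intervals at $v$ can only shrink if $v$ is an agent and can only grow if $v$ is a job. So $M_t(v)\subseteq M_s(v)$ in the first case and $M_s(v)\subseteq M_t(v)$ in the second.
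\item {\em Increasing $t_v$ by $1$ decreases $\phi_v$ by at most $1$.} Indeed, each interval at $v$ gains or loses at most one integer, at the end determined by $t_v$. These integers are distinct modulo $d$, since the ranks at $v$ are. So at most one of them is a multiple of $d$.
\end{enumerate}

For $z\in\Z^V$, consider the following procedure.
\begin{quote}
\textsc{Raise}$(z)$: start with $t=z$; while some vertex $v$ has $\phi_v(t)>0$, increase $t_v$ by $1$.
\end{quote}

\begin{lemma}
\label{lem:raise}
\textsc{Raise}$(z)$ terminates, and its final vector is the least clearing vector $t\ge z$.
\end{lemma}

\begin{proof}
Suppose it runs forever, and let $X$ be the set of vertices that are raised infinitely often. Let $E^+$ be the set of edges between $A\cap X$ and $B\setminus X$, and let $E^-$ be the set of edges between $A\setminus X$ and $B\cap X$. The intervals of edges in $E^+$ become arbitrarily long, and those of edges in $E^-$ become empty. So at any sufficiently late step, $E^+\subseteq M_t$ and $E^-\cap M_t=\emptyset$; moreover, every vertex of $X$ has already been raised, and the next vertex to be raised is in $X$.

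Fix a perfect matching $N$, and write $\capac(v)=|N(v)|$ in the definition of $\phi_v$. An edge with both endpoints in $X$ cancels from the sum of the imbalances over $X$. Hence, at such a step,
\[
\sum_{v\in X}\phi_v(t)\ =\ |N\cap E^+|-|N\cap E^-|-|E^+|\ \le\ 0.
\]
However, by (P3) and (P2), a vertex that has been raised keeps a nonnegative imbalance forever. So all terms of the sum are nonnegative, and the term of the next vertex to be raised is positive. This contradiction proves termination.

At the end no imbalance is positive, so $t$ is clearing by (P1). Let $s\ge z$ be any clearing vector. If $t\le s$ and $t_v=s_v$, then $\phi_v(t)\le\phi_v(s)=0$ by (P2), so $v$ is not raised in that step. Hence $t\le s$ holds throughout. \qed
\end{proof}

In particular, clearing vectors exist. By Theorem~\ref{thm:char}, so do popular perfect matchings, and some clearing vector lies in $\{0,\ldots,L\}^V$.

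For $v\in V$ and $0\le i\le L$, let $s^{v,i}$ be the least nonnegative clearing vector whose $v$-coordinate is at least $i$. It is the output of \textsc{Raise}$(z)$, where $z_v=i$ and all other coordinates of $z$ are $0$. Adding $L$ to all coordinates of $t$ does not change $M_t$, because $d$ divides $L$. So there is a clearing vector in $\{L,\ldots,2L\}^V$. It is an upper bound on $s^{v,i}$, and hence this call of \textsc{Raise} takes at most $2Ln$ steps.

\subsection{The network}

All perfect matchings have the same size, so after adding a constant to all edge costs we may assume that they are nonnegative. Let $c(v,i)=\cost(M_s(v))$, where $s=s^{v,i}$.

The network $H$ has a node $(v,i)$ for each $v\in V$ and $1\le i\le L$, as well as a source and a sink. Each symbol $(v,0)$ denotes the source, and each symbol $(v,i)$ with $i>L$ denotes the sink. For all $v\in V$ and $0\le i\le L$, the network has:
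\begin{enumerate}
\item an arc $(v,i)\to(v,i+1)$ of capacity $c(v,i)$;
\item an arc $(v,i+1)\to(v,i)$ of infinite capacity;
\item for each $u\in V$, an arc $(v,i)\to(u,s^{v,i}_u)$ of infinite capacity.
\end{enumerate}
A {\em cut} is a set of nodes that contains the source but not the sink. Its capacity is the total capacity of the arcs leaving it. For $t\in\{0,\ldots,L\}^V$, let $S_t$ be the cut $\{(v,i): v\in V,\ 0\le i\le t_v\}$.

\begin{lemma}
\label{lem:cut}
The cuts of finite capacity in $H$ are exactly the sets $S_t$ for which $t\in\{0,\ldots,L\}^V$ is clearing. The capacity of such a cut is $2\,\cost(M_t)$.
\end{lemma}

\begin{proof}
The cuts left by no arc of type~2 are exactly the sets $S_t$. If $t$ is clearing, then $s^{v,i}\le t$ whenever $i\le t_v$, by the minimality of $s^{v,i}$. So no arc of type~3 leaves $S_t$, and its capacity is finite.

Conversely, suppose $S_t$ has finite capacity. Fix $v\in V$ and let $s=s^{v,t_v}$. The arcs of type~3 out of $(v,t_v)$ stay in $S_t$, so $s\le t$. Since also $s_v\ge t_v$, we have $s_v=t_v$, and (P2) gives $\phi_v(t)\ge\phi_v(s)=0$. This holds for every $v$, so by (P1) all these inequalities are equalities. Thus $t$ is clearing, and (P2) gives $M_t(v)=M_s(v)$, so that $c(v,t_v)=\cost(M_t(v))$. The arcs leaving $S_t$ are the $n$ arcs $(v,t_v)\to(v,t_v+1)$ of type~1. Their total capacity is $\sum_{v\in V}\cost(M_t(v))=2\,\cost(M_t)$. \qed
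\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Build $H$ by $n(L+1)$ calls of \textsc{Raise}, each of at most $2Ln$ steps. Find a minimum cut in $H$. A clearing vector exists in $\{0,\ldots,L\}^V$, so by Lemma~\ref{lem:cut} this cut is $S_t$ for a vector $t$ that minimizes $\cost(M_t)$ among all such clearing vectors. By Theorem~\ref{thm:char}, $M_t$ is a min-cost popular perfect matching. The network has $O(nL)$ nodes and $O(n^2L)$ arcs, and $L\le(m+1)n$. So the algorithm runs in strongly polynomial time. \qed
\end{proof}

\section{Conclusions and open problems}
\label{sec:open}

We have described popular perfect matchings by clearing cutoffs and found a cheapest one with a single minimum cut. The proof of Lemma~\ref{lem:cut} shows that, among clearing vectors, the edge set $M_t(v)$ is determined by $t_v$ alone. So the same network minimizes $\sum_{v\in V}h_v(M(v))$ over popular perfect matchings, for any nonnegative set functions $h_v$ that can be evaluated in polynomial time: take $c(v,i)=h_v(M_s(v))$ with $s=s^{v,i}$.

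Kavitha and Makino~\cite{KM} ask whether a min-cost popular {\em maximum} matching can be found efficiently when vertices have capacities. We do not settle this, since both \eqref{eq:pop} and (P1) rely on every vertex being filled to capacity. It would be interesting to know whether cutoffs can also describe the vertices that are left with spare capacity.

\begin{thebibliography}{99}

\bibitem{AL16}
E.~M. Azevedo and J.~D. Leshno.
A supply and demand framework for two-sided matching markets.
{\em Journal of Political Economy}, 124(5):1235--1268, 2016.

\bibitem{BK19}
F.~Brandl and T.~Kavitha.
Two problems in max-size popular matchings.
{\em Algorithmica}, 81(7):2738--2764, 2019.

\bibitem{CKTY24}
G.~Cs\'aji, T.~Kir\'aly, K.~Takazawa, and Y.~Yokoi.
Popular maximum-utility matchings with matroid constraints.
arXiv:2407.09798, 2024.

\bibitem{FKPZ19}
Y.~Faenza, T.~Kavitha, V.~Powers, and X.~Zhang.
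Popular matchings and limits to tractability.
In {\em Proceedings of SODA}, 2019.

\bibitem{Fle03}
T.~Fleiner.
A fixed-point approach to stable matchings and some applications.
{\em Mathematics of Operations Research}, 28(1):103--126, 2003.

\bibitem{FFK24}
T.~Fleiner, A.~Frank, and T.~Kir\'aly.
A new approach to bipartite stable matching optimization.
arXiv:2409.04885, 2024.

\bibitem{GS62}
D.~Gale and L.~S. Shapley.
College admissions and the stability of marriage.
{\em American Mathematical Monthly}, 69(1):9--15, 1962.

\bibitem{Gar75}
P.~G\"ardenfors.
Match making: assignments based on bilateral preferences.
{\em Behavioral Science}, 20(3):166--173, 1975.

\bibitem{Garg18}
V.~K. Garg.
Applying predicate detection to the constrained optimization problems.
arXiv:1812.10431, 2018.

\bibitem{ILG87}
R.~W. Irving, P.~Leather, and D.~Gusfield.
An efficient algorithm for the ``optimal'' stable marriage.
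{\em Journal of the ACM}, 34(3):532--543, 1987.

\bibitem{Kav14}
T.~Kavitha.
A size-popularity tradeoff in the stable marriage problem.
{\em SIAM Journal on Computing}, 43(1):52--71, 2014.

\bibitem{Kav24}
T.~Kavitha.
Maximum matchings and popularity.
{\em SIAM Journal on Discrete Mathematics}, 38, 2024. arXiv:2011.03434.

\bibitem{KM23}
T.~Kavitha and K.~Makino.
Perfect matchings and popularity in the many-to-many setting.
In {\em Proceedings of FSTTCS}, article 43, 2023.

\bibitem{KM}
T.~Kavitha and K.~Makino.
Perfect matchings and popularity in the many-to-many setting.
arXiv:2411.00384, 2024. Corrected version of~\cite{KM23}.

\bibitem{NNRS22}
M.~Nasre, P.~Nimbhorkar, K.~Ranjan, and A.~Sarkar.
Popular critical matchings in the many-to-many setting.
arXiv:2206.12394, 2022.

\bibitem{Pic76}
J.-C. Picard.
Maximal closure of a graph and applications to combinatorial problems.
{\em Management Science}, 22(11):1268--1272, 1976.

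\bibitem{Sch03}
A.~Schrijver.
{\em Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\end{thebibliography}

\end{document}
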